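\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Links are almost determined by the complements of their sublinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two Brunnian links with homeomorphic complements are
equivalent, whatever their linking numbers, unless they are the $(2,4)$
torus link and its mirror image. The same holds for nonsplit links which
become split when any one component is deleted, and prime links of this
kind are determined up to mirror image by their groups. We then drop all
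hypotheses on the links, and show that at most $10^{4n}$ links of $n$
components can share the complements of all their sublinks. Exponential
growth in $n$ does occur. The proof rests on a bound, independent of the
manifold, for the number of Dehn fillings of one cusp of a hyperbolic
three--manifold which have a given complex volume.
\end{abstract}

We work in the smooth category. Three--manifolds are oriented, and
homeomorphisms between them preserve orientation unless we say otherwise.
The components of a link $L=K_1\cup\dots\cup K_n$ in $S^3$ are numbered.
Two links are equivalent if some homeomorphism of $S^3$ carries one to the
other, without regard to the numbering or to orientations of the
components. Gordon and Luecke \cite{GL89} proved that the complement of a
knot determines the knot. This fails for links, since twisting around an
unknotted component can produce infinitely many links with one complement.
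Mangum and Stanford \cite{MS01} found a class on which it holds again: two
Brunnian links with all linking numbers $0$ are equivalent if their
complements are homeomorphic.

Their theorem suggests three questions.

\smallskip
1) Is the condition on linking numbers needed, and how much of the
Brunnian condition is needed?

2) Can the complement be replaced by its fundamental group?

3) To say that a link is Brunnian is to prescribe the complements of its
proper sublinks. Is an \emph{arbitrary} link determined by its complement
together with the complements of its proper sublinks?
\smallskip

We will define a class of weakly Brunnian links, in which sublinks are
asked to be split rather than trivial, and linking numbers are
unrestricted. Within this class the complement determines the link, except
for one pair (Theorem~\ref{thm:brunnian}, our first main result). This
contains the theorem of \cite{MS01} and settles the matter for all
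Brunnian links. For prime links in the class, the answer to Question 2 is
yes, up to mirror image (Theorem~\ref{thm:group}). The answer to
Question 3 is no, but the ambiguity is bounded in terms of $n$ alone: its
largest value lies between $2^{\lfloor n/2\rfloor}$ and $10^{4n}$
(Theorem~\ref{thm:main}, our second main result).

A link is Brunnian if its proper sublinks are all trivial, and split if
some sphere in its complement has components on both sides. We call a link
\textbf{weakly Brunnian} if it is nonsplit, has at least two components,
and becomes a split link or an unknot when any one component is deleted. A
split Brunnian link is trivial, so every nontrivial Brunnian link other
than a knot is weakly Brunnian. We say that two $n$--component links
\textbf{have the same sublink complements} if, for every nonempty
$I\subset\{1,\dots,n\}$, their sublinks indexed by $I$ have homeomorphic
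complements, by a homeomorphism which respects the numbering when
$I=\{1,\dots,n\}$.

Links which split when components are deleted go back to Debrunner
\cite{Deb61}. Gordon \cite{Gor02} bounded the number of links with a given
complement which have no unknotted component and no coaxial pair of
components. Those conditions rule out twisting, which
Theorem~\ref{thm:main} allows. Kouno, Motegi and Shibuya \cite{KMS92}
showed that a nontrivial twist family contains each knot type only
finitely often. Bleiler, Hodgson and Weeks \cite{BHW99} used short
geodesics to distinguish long Dehn fillings of a hyperbolic manifold, and
Futer, Purcell and Schleimer \cite{FPS22} made this effective, with a
threshold which depends on the systole. Jeon \cite{Jeo18} and Jeon and Oh
\cite{JO23} used the Neumann--Zagier expansion to compare the volumes and
complex volumes of the fillings of a fixed manifold. We need a threshold
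which does not depend on the manifold at all, and we obtain one in
Theorem~\ref{thm:three}.

Let $X$ be the exterior of $L$, with boundary tori $T_i$, meridians
$\mu_i$ and longitudes $\lambda_i$. Links with homeomorphic complements
have homeomorphic exteriors \cite{Edw64}. A slope is a primitive homology
class on a torus, taken up to sign, and $\Delta$ denotes the geometric
intersection number of slopes. Given slopes $\alpha_i$ on the $T_i$, we
write $X(\alpha_i)$ for the result of filling $T_i$ alone, and
$X(\alpha_I)$ for the result of filling the $T_i$ with $i\in I$. Thus $L$
is weakly Brunnian exactly when $n\ge2$, $X$ is irreducible, and each
$X(\mu_i)$ is reducible or has compressible boundary.

A Seifert fibered submanifold of $S^3$ with nonempty boundary contains no
Klein bottle and no nonseparating torus, so its base is planar. If the
base has at most two boundary circles and cone points in total, the
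manifold is a solid torus or $T^2\times[0,1]$. Otherwise we call it
\emph{large}, and its fibration is unique up to isotopy. A cable space has
two boundary tori and one singular fiber. The exterior of a nonsplit link,
other than the unknot or the Hopf link, can be cut along tori into
\emph{pieces}, each hyperbolic or large Seifert, so that the fibers of
adjacent Seifert pieces do not match. Conversely, a manifold assembled in
this way is irreducible with incompressible boundary, and this JSJ
decomposition is unique up to isotopy \cite{JS79,Joh79,Bud06}.

Let $S$ be such a Seifert manifold, with regular fiber $f$. Remove
neighborhoods of the singular fibers and choose a section. This gives a
class $s_T$ on each boundary torus $T$, old or new, and we give the slope
$xs_T+yf$ the \emph{coordinate} $y/x\in\Q\cup\{\infty\}$. A change of
section shifts the coordinates on the various tori by integers with sum
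$0$. The coordinate of a singular fiber is that of the meridian of its
neighborhood. Its residue in $\Q/\Z$ is the \emph{invariant} of that
fiber.

We begin by asking when a homeomorphism can move a meridian. We write
$T(2,2w)$, $w\ne0$, for the two--component torus link; both $w=1$ and
$w=-1$ give the Hopf link.

\begin{theorem}\label{thm:meridian}
Let $h\colon X\to X'$ be a homeomorphism between the exteriors of weakly
Brunnian links $L$ and $L'$. Then $h$ takes every meridian to a meridian,
unless $L=T(2,2w)$ and $L'=T(2,2w')$ for some $w$ and $w'$.
\end{theorem}

\begin{proof}
Suppose that a slope $\alpha\ne\mu_1$ on $T_1$ is taken to a meridian.

Let $n\ge3$. We use the following case of Scharlemann's theorem
\cite{Sch90}. Let $M$ be a compact orientable three--manifold containing a
sphere which separates two components of $\partial M$, and let $k\subset M$
be a knot whose exterior is irreducible with incompressible boundary. If a
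nontrivial surgery on $k$ is reducible, then $k$ is cabled and the slope
is that of the cabling annulus, so the surgered manifold has a nontrivial
lens space summand. Here $X(\mu_1)$ and $X(\alpha)$ are both exteriors of
split links. Taking $M=X(\mu_1)$ and $k=K_1$, we find a lens space summand
in $X(\alpha)$. This is impossible, since $X(\alpha)$ embeds in $S^3$.

Let $n=2$. Now $X(\mu_1)$ and $X(\alpha)$ are solid tori. By Gabai
\cite{Gab89,Gab90}, a knot in a solid torus which lies in no ball, and has
a nontrivial solid torus surgery, is a $0$-- or $1$--bridge braid. So
either $L$ is the Hopf link, or $K_1$ is the closure, with axis $K_2$, of
\[
(\sigma_b\cdots\sigma_1)(\sigma_{w-1}\cdots\sigma_1)^t,
\qquad w\ge2,\quad 0\le b\le w-2,\quad t\in\Z .
\]
This braid is positive if $t\ge0$, and is negative after cancellation if
$t<0$. In either case it has $|b+t(w-1)|$ crossings. Seifert's algorithm
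gives a fiber surface for such a braid \cite{Sta78}, and $K_1$ is
unknotted, so $|b+t(w-1)|=w-1$. Hence $b=0$, $t=\pm1$ and
$L=T(2,\pm2w)$. The same argument applies to $h^{-1}$ and $L'$.
\end{proof}

\begin{theorem}\label{thm:brunnian}
Let each of $L$ and $L'$ be Brunnian or weakly Brunnian. Then $S^3-L$ is
homeomorphic to $S^3-L'$ if and only if either $L$ is equivalent to $L'$,
or the two links are $T(2,4)$ and $T(2,-4)$. These last two links are not
equivalent.
\end{theorem}

\begin{proof}
Suppose that the exteriors are homeomorphic. For knots we quote
\cite{GL89}. If one link is split then so is the other, and both are
trivial. So we may assume that both are weakly Brunnian. A homeomorphism
which preserves all meridians extends to an equivalence. By
Theorem~\ref{thm:meridian}, this leaves $L=T(2,2w)$ and $L'=T(2,2w')$.

The exterior of $T(2,2w)$ is $T^2\times[0,1]$ if $|w|=1$. If $|w|\ge2$,
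the link consists of two regular fibers in a fibration of $S^3$ with one
singular fiber. Its exterior is then a cable space, whose singular fiber
has invariant $1/w$, up to a sign convention independent of $w$. The
congruence $1/w\equiv1/w'\pmod 1$ forces $w=w'$ or $\{w,w'\}=\{2,-2\}$.

Finally, $T(2,\pm4)$ is the closed two--strand braid $\sigma_1^{\pm1}$
together with its axis. One full twist around the axis changes one link to
the other, so their complements are homeomorphic. With either orientation,
the Jones polynomial of $T(2,4)$ is a unit times $1+t^2-t^3+t^4$. This is
not palindromic, so $T(2,4)$ is not equivalent to its mirror image.
\end{proof}

The exceptional twist is the one which appears in the work of Mathieu
\cite{Mat92} and in \cite{KMS92} on twists which carry an unknot to an
unknot. The two--component case above is a variant of their results.

We turn to Question 2. Local knots can be changed without changing the
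group, as with the square and granny knots, so we assume that the links
are prime. A nontrivial Brunnian link with $n\ge2$ is prime. Indeed, its
components are unknotted, so the two factors of a nontrivial connected sum
would both be proper sublinks, and hence trivial.

\begin{theorem}\label{thm:group}
Let $L$ and $L'$ be prime weakly Brunnian links. Then $\pi_1(S^3-L)$ is
isomorphic to $\pi_1(S^3-L')$ if and only if $L$ is equivalent to $L'$ or
to its mirror image.
\end{theorem}

\begin{proof}
Suppose that the groups are isomorphic. Only the Hopf link has group
$\Z^2$, and we set it aside. Let $S$ be a Seifert piece of $X$ containing
some $T_i$. The fiber is not $\mu_i$, since an essential vertical annulus
with both ends on $T_i$ would then exhibit $L$ as a connected sum. So
$S(\mu_i)$ is Seifert fibered. It must be a solid torus, for otherwise
$X(\mu_i)$ would be irreducible with incompressible boundary. Thus $S$ is
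a cable space, and $K_i$ is a cable of the core of $S(\mu_i)$, with
winding number $p_i\ge2$. The cabling slope $f_i$ generates the center of
$\pi_1(S)$, and the quotient by the center is $\Z*\Z/p_i$.

If $S=X$, then $n=2$, both components are unknotted, and
$L=T(2,\pm2p_i)$. The group recognizes this case by its center, and
determines $p_i$. So assume that neither exterior is Seifert fibered.
Replace each $K_i$ as above by the core of $S(\mu_i)$, obtaining a link
$L_0$ with exterior $X_0$. Then $X$ is obtained from $X_0$ by attaching
cable spaces, and $X(\mu_j)$ is obtained in the same way from the
corresponding filling of $X_0$. Attaching cable spaces preserves the
property of being irreducible with incompressible boundary, so $L_0$ is
weakly Brunnian. Define $L_0'$ and $X_0'$ likewise.

The isomorphism is induced by a homotopy equivalence $X\to X'$. By
Johannson's theorem \cite{Joh79}, we may assume that it matches the JSJ
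tori homeomorphically and restricts to homotopy equivalences of the
pieces. Seifert pieces are recognized by their centers, and the first
Betti number of a piece is the number of its boundary tori. So the Seifert
pieces which meet $\partial X$ correspond to those which meet
$\partial X'$. On the other pieces peripheral subgroups are preserved; in
a hyperbolic piece they are the maximal abelian subgroups of rank two.
Waldhausen's theorem \cite{Wal68} now gives a homeomorphism
$h\colon X_0\to X_0'$, possibly reversing orientation. After renumbering,
$h(f_i)=f_i'$ and $p_i=p_i'$.

If $h$ preserves meridians, it extends to $S^3$, and it carries $L$ to
$L'$ because it preserves the cabling slopes. Otherwise, by
Theorem~\ref{thm:meridian}, we may replace $L$ or $L'$ by mirror images so
that $L_0$ and $L_0'$ are both $T(2,2w)$ with $w\ge1$. The components of
$L$ are unknotted, so $f_i=p_i\lambda_i+\epsilon_i\mu_i$ on $\partial X_0$,
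with $\epsilon_i=\pm1$. If $w\ge2$, then $h$ preserves the fiber
$\lambda_i+w\mu_i$ of $X_0$. Its distance from $f_i$ is
$p_iw-\epsilon_i$, so $\epsilon_i=\epsilon_i'$ and the links are
equivalent. If $w=1$, then both components are cabled, and $h$ preserves
$\Delta(f_1,f_2)=p_1p_2-\epsilon_1\epsilon_2$ in $X_0=T^2\times[0,1]$. So
$(\epsilon_1',\epsilon_2')=\pm(\epsilon_1,\epsilon_2)$, and changing both
signs gives the mirror image. The converse is clear.
\end{proof}

For Question 3 the fillings $X(\mu_i)$ need not be exceptional in any way,
and we will use hyperbolic geometry. Call a compact manifold $Y$
hyperbolic if its interior has a complete hyperbolic metric of finite
volume. Its complex volume
\[
\V(Y)=\vol(Y)+i\,\mathrm{CS}(Y)\in\C/i\pi^2\Z
\]
is a homeomorphism invariant. Here $\mathrm{CS}$ is $2\pi^2$ times the
Chern--Simons invariant, which was defined for cusped manifolds by
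Meyerhoff \cite{Mey86}. Let $T$ be a boundary torus of $Y$. We identify
$H_1(T;\R)$ with $\C$ by the translations of the cusp, scaled so that $T$
has area $1$. Thus $|\alpha|$ is the normalized length of a slope, and
$\Delta(\alpha,\beta)\le|\alpha||\beta|$. For a primitive class $\alpha$,
let $\alpha^*$ be an integral class with $\im(\bar\alpha\alpha^*)=1$. Then
$\alpha^*/\alpha$ is well defined modulo $\Z$ and has imaginary part
$|\alpha|^{-2}$.

We will use two known facts about the case $T=\partial Y$.

\smallskip
(A) (Hodgson and Kerckhoff \cite[Theorems 1.1 and 1.4, Section 5]{HK08}.)
For $c\in H_1(T;\R)$ with $|c|>7.5832$, the complete structure can be
deformed, along the ray from $\infty$ to $c$, to a hyperbolic structure
$Y_c$ with Dehn surgery coefficient $c$. Its complex length
$\ell_c\colon H_1(T;\R)\to\C$ is a real linear isomorphism with
$\ell_c(c)=2\pi i$, and $\ell_{-c}=-\ell_c$. Near each of these structures
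the deformation space is a Riemann surface, on which $c$ is a smooth
coordinate. Hence $\Omega=\{|c|>7.5832\}\cup\{\infty\}$ acquires a complex
structure in which each function $c\mapsto\ell_c(x)$ is holomorphic. If
$\alpha\in\Omega$ is a slope, then $Y_\alpha$ completes to a hyperbolic
metric on $Y(\alpha)$.

(B) (Neumann and Zagier \cite{NZ85}, Yoshida \cite{Yos85}.) Let $m,l$ be a
basis of $H_1(T;\Z)$ with $\im(\bar ml)=1$, and put $u=\ell_c(m)$ and
$v=\ell_c(l)$. Near $\infty$, the function $u$ is a holomorphic coordinate
vanishing at $\infty$, and $v=(l/m)u+O(u^3)$. For a slope
$\alpha\in\Omega$,
\begin{equation}\label{eq:yoshida}
\V(Y(\alpha))\equiv\V(Y)+\frac\pi2\,\ell_\alpha(\alpha^*)
+\frac1{4i}\int_\infty^\alpha(v\,du-u\,dv)\pmod{i\pi^2\Z},
\end{equation}
where $-\ell_\alpha(\alpha^*)$ is the complex length of the core geodesic.
The variation formula behind \eqref{eq:yoshida} holds along any path of
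structures, not only near the complete one \cite{Hod86,KK93}. Its real
part gives $\vol(Y_c)$ for every finite $c\in\Omega$, if $c^*$ is any real
class with $\im(\bar cc^*)=1$.
\smallskip

The error terms in the Neumann--Zagier expansion depend on the manifold.
The next theorem removes this dependence by means of the Schwarz lemma.

\begin{theorem}\label{thm:uniform}
Let $T$ be any boundary torus of a hyperbolic manifold $Y$. There are a
constant $V_0$ with real part $\vol(Y)$, and an even, locally Lipschitz
function $E\colon\{|c|>50\}\to\C$ with
\[
|E(c)|\le600\,|c|^{-4},\qquad |dE|\le2400\,|c|^{-5}\,|dc|,
\]
such that the following hold.
\begin{enumerate}
\item If $\alpha$ is a slope with $|\alpha|>50$, then $Y(\alpha)$ is
hyperbolic and
\[
\V(Y(\alpha))\equiv V_0+i\pi^2\bigl(\alpha^*/\alpha+E(\alpha)\bigr)
\pmod{i\pi^2\Z}.
\]
\item If $Y(\beta)$ is hyperbolic, and $c=k\beta$ is a positive integer
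multiple of $\beta$ with $|c|>50$, then
$\vol(Y)-\vol(Y(\beta))\ge\pi^2(|c|^{-2}-600|c|^{-4})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $T=\partial Y$. Write $\ell_c(x)=ax+b\bar x$. The
functions $a$ and $b$ are complex linear combinations of $u$ and $v$, so
they are holomorphic on $\Omega$. They satisfy
\begin{equation}\label{eq:filling}
ac+b\bar c=2\pi i .
\end{equation}
By (B), $a$ has a simple zero at $\infty$, and $b=O(a^3)$ there. For
finite $c$ we have $|a|\ne|b|$, because $\ell_c$ is an isomorphism. By
connectedness, $|b|<|a|$ for all finite $c$. Then \eqref{eq:filling} gives
$|a|>\pi/|c|$.

On the disk $D=\{|c|\ge7.6\}\cup\{\infty\}$, the function $a$ therefore
has just one zero, and $|a|>0.4$ on $\partial D$. By the argument
principle, $a$ takes each value of modulus less than $0.4$ exactly once in
$D$. So $b/a$ is a holomorphic function of $a$ on the disk $|a|<0.4$. It
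is bounded by $1$ and vanishes at least to second order at $0$. By the
Schwarz lemma,
\[
|b|\le|a|^3/0.16\qquad\text{at all points of $D$ where }|a|<0.4 .
\]
If $|c|>50$ and $|a|\le0.16$, then $|b|\le0.16|a|$, and
\eqref{eq:filling} gives $|a|\le7.5/|c|<0.15$. So $|a|$ never reaches
$0.16$ on the connected set $\{|c|>50\}\cup\{\infty\}$. Throughout this
set,
\begin{equation}\label{eq:bounds}
|a|+|b|\le8.7\,|c|^{-1},\qquad |b|\le2637\,|c|^{-3}.
\end{equation}

Direct calculation gives $v\,du-u\,dv=2i(a\,db-b\,da)$ and
$\ell_\alpha(\alpha^*)=2\pi i\,\alpha^*/\alpha-2ib/\alpha$. Put
$F(c)=\int_\infty^c b\,da$. Then \eqref{eq:yoshida} becomes
\[
\V(Y(\alpha))-\V(Y)\equiv i\pi^2\frac{\alpha^*}{\alpha}
-\frac{i\pi b}{\alpha}+\frac{ab}2-F
= i\pi^2\frac{\alpha^*}{\alpha}-G(\alpha),
\qquad G(c)=F+\frac{b^2\bar c}{2c},
\]
where the last equality uses \eqref{eq:filling}. Differentiating
\eqref{eq:filling} gives $c\,da+\bar c\,db=-a\,dc-b\,d\bar c$, and hence
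\[
dG=-\Bigl(\frac{ab}{c}+\frac{b^2\bar c}{2c^2}\Bigr)dc
-\frac{b^2}{2c}\,d\bar c .
\]
By \eqref{eq:bounds}, $|dG|\le23000|c|^{-5}|dc|$. So the even function
$E=iG/\pi^2$ satisfies the bound on $dE$, and integrating along a ray from
$\infty$ gives the bound on $E$. This proves (1), with $V_0=\V(Y)$.

The real part of the same calculation gives
$\vol(Y_c)=\vol(Y)-\pi^2(|c|^{-2}+\im E(c))$. If $c=k\beta$, then $Y_c$
completes to a hyperbolic orbifold with underlying space $Y(\beta)$. A
manifold covering this orbifold with finite degree $d$ maps to $Y(\beta)$
with degree $d$. The Gromov--Thurston inequality \cite{Thu79} gives
$\vol(Y(\beta))\le\vol(Y_c)$, which proves (2).

Now suppose that $Y$ has other cusps. The maximal cusp at $T$ has area at
least $\sqrt3/2$, so $Y(\alpha)$ is hyperbolic for $|\alpha|>50$, by the
$2\pi$ theorem and hyperbolization. Fill the other cusps along a sequence
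of tuples of slopes $\sigma=(\sigma_j)$, with every $\sigma_j$ tending to
infinity. We obtain one--cusped hyperbolic manifolds $Y^\sigma$, whose
volumes and cusp shapes on $T$ converge to those of $Y$. By the
Arzel\`a--Ascoli theorem, we may assume that their functions $E^\sigma$
converge locally uniformly to a function $E$ with the same bounds. By
\cite{Mey86,NZ85}, for each fixed $\alpha$,
\[
\V(Y^\sigma(\alpha))\equiv\V(Y(\alpha))
+i\pi^2\sum_j\sigma_j^*/\sigma_j+o(1).
\]
The ratios here are measured in the cusps of $Y(\alpha)$. A fixed change
of flat structure alters each by $O(|\sigma_j|^{-2})$, so we may measure
them in $Y$ instead. Pass to a subsequence along which
$\V(Y^\sigma)-i\pi^2\sum_j\sigma_j^*/\sigma_j$ converges in
$\C/i\pi^2\Z$, and call the limit $V_0$. Its real part is $\vol(Y)$.
Statements (1) and (2) for $Y$ are now the limits of those for $Y^\sigma$.
\end{proof}

\begin{theorem}\label{thm:three}
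Let $\alpha$ and $\beta$ be distinct slopes on a boundary torus $T$ of a
hyperbolic manifold $Y$, with $|\alpha|,|\beta|\ge90$ and
$\V(Y(\alpha))=\V(Y(\beta))$. Then $\beta=g\alpha$ for some
$g\in SL(H_1(T;\Z))$ of trace $0$ or $\pm1$. At most three slopes of
normalized length at least $90$ give any one complex volume, and at most
$8102$ slopes have normalized length less than $90$.
\end{theorem}

\begin{proof}
Let $r=|\alpha|$ and $R=|\beta|$, and assume that $r\le R$. By
Theorem~\ref{thm:uniform}, we can choose $\beta^*$ so that
\begin{equation}\label{eq:equal}
\alpha^*/\alpha+E(\alpha)=\beta^*/\beta+E(\beta).
\end{equation}
For $|c|\ge90$ we have $|E(c)|\le0.075|c|^{-2}$. Taking imaginary parts in
\eqref{eq:equal} gives $0.925\,r^{-2}\le1.075\,R^{-2}$, so $R\le1.08r$.

Let $g\in SL(H_1(T;\Z))$ take $\alpha,\alpha^*$ to $\beta,\beta^*$. Write
$g(x)=Px+Q\bar x$, so that $|P|^2-|Q|^2=1$ and $\tr g=2\re P$. Then
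$\beta^*/\beta-\alpha^*/\alpha=-2iQ/(\alpha\beta)$, and so
\begin{equation}\label{eq:Q}
2|Q|=rR\,|E(\beta)-E(\alpha)|\le0.075\,(R/r+r/R)<0.16 .
\end{equation}
Thus $|P|<1.01$, and the integer $\tr g$ lies between $-2$ and $2$.

Suppose that $\tr g=\pm2$. Since $E$ is even, we may change the signs of
$\beta$ and $\beta^*$ to make $\tr g=2$. Then $\re P=1$ and $|P-1|=|Q|$,
so $|\beta-\alpha|\le2|Q|r<0.16r$. The segment from $\alpha$ to $\beta$
therefore lies in $\{|c|\ge0.92r\}$. The equality in \eqref{eq:Q} and the
bound on $dE$ give
\[
2|Q|\le1.08r^2\cdot\frac{2400}{(0.92r)^5}\cdot2|Q|r
\le\frac{4000}{r^2}\cdot2|Q|\le|Q| .
\]
Hence $Q=0$ and $\beta=\alpha$, a contradiction. So $\tr g$ is $0$ or
$\pm1$.

Regard the shape of $T$ as a point $\tau$ of the hyperbolic plane. Then
$g$ acts as a rotation through $\pi$ or $\pm2\pi/3$. Both $g$ and $g^{-1}$
move $\tau$ by the distance $d$ given by $\sinh(d/2)=|Q|<0.08$, so the
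center of rotation is within $0.1$ of $\tau$. Distinct elliptic points of
$PSL_2(\Z)$ are at least $\frac12\log3$ apart. So all the elements $g$
which can arise lie in one subgroup of $PSL_2(\Z)$ of order at most three.
This proves the second assertion.

For the last assertion we use an argument of Agol \cite{Ago00}. Two
distinct slopes shorter than $90$ have $0<\Delta<8100$. They therefore
have distinct images in the projective line over the field of prime order
$8101$, which has $8102$ points.
\end{proof}

The number three is attained when an isometry of $Y$ rotates the cusp with
order three. Ren \cite{Ren26} has constructed multi--cusped manifolds with
homeomorphic fillings which are not related by any symmetry, so one cannot
expect to avoid a count of this kind by appealing to symmetries.

We are now ready to answer Question 3.

\begin{theorem}\label{thm:main}
Any collection of $n$--component links with the same sublink complements
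contains at most $10^{4n}$ inequivalent links. For every $n$, there is such
a collection which contains $2^{\lfloor n/2\rfloor}$ inequivalent links.
\end{theorem}

\begin{proof}
We give the examples first. Let $L_J^\pm$ be $T(2,\pm4)$ with a knot $J$
tied locally in its first component. A twist around the second component
changes $L_J^+$ to $L_J^-$. Their components also agree, so they have the
same sublink complements. They are inequivalent by
Theorem~\ref{thm:brunnian} and unique factorization of links \cite{Has58}.
Take $\lfloor n/2\rfloor$ distinct knots $J$ and form the split union of
the $L_J^\pm$, with all choices of signs, adding a split unknot if $n$ is
odd.

For the upper bound, let $X$ be the exterior of one link $L$ in the
collection. Let $\mathcal A$ be the set of tuples of slopes
$\alpha=(\alpha_1,\dots,\alpha_n)$ such that $X(\alpha_I)\cong X(\mu_I)$
for every $I$. Each $\alpha\in\mathcal A$ determines a link, formed by the
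cores of the fillings in $X(\alpha)\cong S^3$, and every link in the
collection arises in this way. Tuples related by a homeomorphism of $X$
determine equivalent links.

If $L$ is split, then $X$ is the connected sum of the exteriors of its
nonsplit parts. Each $\alpha\in\mathcal A$ fills every summand to $S^3$.
Filling all summands but one, we see that $\alpha$ restricts to an element
of the corresponding set for that summand, and the link of $\alpha$ is the
split union of the links of these restrictions. Since the bound is
multiplicative, we may assume that $L$ is nonsplit. Knots \cite{GL89} and
the Hopf link are determined by their exteriors, so we may assume that
$n\ge2$ and that $X$ is a union of hyperbolic and large Seifert pieces.

We need four invariants of a manifold $M$ with such a decomposition. A
piece $N$ determines a quadratic form $q_N$ on $H_1(T;\R)$ for each torus
$T\subset\partial N$. We set $q_N(x)=|x|^2$ if $N$ is hyperbolic, and
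$q_N(x)=(x\cdot f_N)^2$ if $N$ is Seifert with fiber $f_N$. If $N$ is
adjacent to a Seifert piece with fiber $f$, then $q_N(f)>0$. The
invariants are as follows.
\begin{enumerate}
\item[(i)] The sum of the complex volumes of the hyperbolic pieces.
\item[(ii)] The list, with multiplicities, of the invariants of all
singular fibers.
\item[(iii)] The sum over the JSJ tori of $\det(q_N+q_{N'})$, computed in
an integral basis, where $N$ and $N'$ are the pieces on the two sides.
\item[(iv)] The sum of the following Euler numbers, over the Seifert
pieces $S$ disjoint from $\partial M$. For each $T\subset\partial S$, with
neighboring piece $N$, let $t_T$ be the real number $t$ which minimizes
$q_N(s_T+tf)$. The Euler number of $S$ is the sum of the $t_T$ and of the
coordinates of the singular fibers of $S$. It does not depend on the
section.
\end{enumerate}
These are homeomorphism invariants, by Mostow--Prasad rigidity and the
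uniqueness of the decomposition and of the fibrations.

Let $Z$ be a connected union of pieces of $X$, and let $T\subset\partial Z$
lie in a hyperbolic piece $Y$. If $|\gamma|\ge90$, then the decomposition
of $Z(\gamma)$ is that of $Z$ with $Y$ replaced by $Y(\gamma)$. By (i),
$Z(\gamma)$ then determines $\V(Y(\gamma))$. Theorem~\ref{thm:three} shows
that
\begin{equation}\label{eq:count}
\text{at most $8105$ slopes $\gamma$ on $T$ give any one manifold
$Z(\gamma)$.}
\end{equation}
In particular, if $T_i$ lies in a hyperbolic piece, then $\alpha_i$ takes
fewer than $10^4$ values on $\mathcal A$.

Now let $S$ be a Seifert piece, with fiber $f$, whose boundary consists of
$m\ge1$ tori $T_i$, $i\in I$, and $k$ JSJ tori. Since $n\ge2$, we have
$m+k\ge2$. Let $r_i$ be the coordinate of $\alpha_i$. A twist along a
vertical annulus joining $T_i$ to $T_j$ is a homeomorphism of $X$. It
preserves $\mathcal A$, changes $(r_i,r_j)$ to $(r_i+1,r_j-1)$, and fixes
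the slopes on all other tori. Twists in different pieces act
independently. So it suffices to show that $\alpha_I$ takes at most
$10^{4m}$ values modulo these twists.

If $r_i$ is neither $\infty$ nor an integer, then $S(\alpha_i)$ is large.
The list (ii) for $X(\alpha_i)$ is then the list for $X$ together with the
residue of $r_i$, and so this residue is determined by $X(\mu_i)$.
Counting $0$ and $\infty$, there are at most three possibilities for each
$r_i$ modulo $\Z$. Fix one of these at most $3^m$ choices. If some $r_i$
is $\infty$, then all the remaining possibilities are related by twists.
Otherwise $\alpha_I$ is determined modulo twists by $e=\sum_{i\in I}r_i$,
which lies in a fixed coset of $\Z$. Then $\hat S=S(\alpha_I)$ is Seifert
fibered, over a base orbifold which does not depend on $e$. Let $e_0$ be
the sum of the coordinates of the singular fibers of $S$. We count the
values of $e$ for which $M=X(\alpha_I)$ is homeomorphic to $X(\mu_I)$.
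There are four cases.

Suppose that $k=0$. Then $\hat S=S^3$, and the order of $H_1(\hat S)$ is a
fixed positive multiple of $|e+e_0|$. This allows at most two values.

Suppose that $\hat S$ is large. Then it is a piece of $M$ disjoint from
$\partial M$. Its Euler number is $e$ plus a constant, and those of the
other pieces do not depend on $e$. By (iv), there is at most one value.

Suppose that $\hat S=T^2\times[0,1]$. Then the two neighbors $N$ and $N'$
of $S$ are glued to each other in $M$, and increasing $e$ by $1$ changes
the gluing by a Dehn twist along $f$. Neither neighbor has fiber $f$, so
there is at most one $e$ for which they have matching fibers. For all
other $e$ they meet along a JSJ torus of $M$. On this torus,
$\det(q_N+q_{N'})$ is a quadratic polynomial in $e$ with leading
coefficient $q_N(f)q_{N'}(f)>0$. The other terms of (iii) are constant, so
there are at most three values in all.

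Suppose finally that $\hat S$ is a solid torus. Let $Z$ be the closure of
$X-S$, and let $N$ be the neighbor of $S$. Then $M=Z(\gamma)$, where
$\gamma$ is the meridian of $\hat S$, with coordinate $-(e+e_0)$. So the
values of $e$ correspond to distinct slopes $\gamma=\gamma_0+jpf$, with
$j\in\Z$ and a fixed $p\ge1$. If $M$ is closed, then $Z$ is the exterior
of a nontrivial knot, and there is one value by \cite{GL89}. If $N$ is
hyperbolic, there are at most $8105$ values by \eqref{eq:count}. In the
remaining case $N$ is Seifert with at least two boundary tori, and
$\Delta(\gamma,f_N)=|A+jB|$ for integers $A$ and $B\ne0$. At most three
values of $j$ give $|A+jB|\le1$. For any other $j$, the manifold
$N(\gamma)$ is a large piece of $M$ with a new singular fiber of order
$|A+jB|$. This order is determined by (ii), which allows at most two more
values.

We have found at most $3^m\cdot8105$ classes, which is less than $10^{4m}$
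if $m\ge2$. If $m=1$, then $r_i=\infty$ gives one class, and a nonintegral
$r_i$ gives at most one because $\hat S$ is then large. The total in that
case is at most $8107<10^4$.
\end{proof}

The hypothesis cannot be dropped for even one of the largest proper
sublinks. Twisting around a component of the Borromean rings gives
infinitely many links with the same complement, in which every proper
sublink but one is trivial.

The examples in Theorem~\ref{thm:main} have nonzero linking numbers. If
all linking numbers are $0$, then a homeomorphism of exteriors preserves
longitudes, and takes each meridian to a slope $\mu_i+q_i\lambda_i$, as
observed in \cite{MS01}. For hyperbolic links with the same sublink
complements, the next corollary bounds the $q_i$ by an absolute constant.

\begin{corollary}\label{cor:twist}
Let $\mu,\lambda$ be a basis for the homology of a boundary torus of a
hyperbolic manifold $Y$. If $Y(\mu)$ is homeomorphic to
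$Y(\mu+q\lambda)$, then $|q|<40000$.
\end{corollary}

\begin{proof}
Suppose that $|q|\ge40000$, and call the two classes $\alpha$ and $\beta$,
with $|\alpha|\ge|\beta|$. Since $\Delta(\alpha,\beta)=|q|$, we have
$|\alpha|\ge200$. By Theorem~\ref{thm:uniform}(1), both fillings are
hyperbolic, and their volume differs from $\vol(Y)$ by at most
$1.015\,\pi^2/200^2$. If $|\beta|<90$, choose $k$ with
$90\le|k\beta|<180$. By Theorem~\ref{thm:uniform}(2), the difference is
then at least $0.925\,\pi^2/180^2$, which is larger. So $|\beta|\ge90$,
and Theorem~\ref{thm:three} gives $\beta=g\alpha$ with
$\tr g\in\{0,\pm1\}$. Now $(g-1)\alpha=\pm q\lambda$ and $\alpha$ is
primitive, so $q$ divides $\det(g-1)=2-\tr g\in\{1,2,3\}$. This is a
contradiction.
\end{proof}

In particular, if $C$ is unknotted and $K\cup C$ is hyperbolic, then
$40000$ or more full twists around $C$ always change the knot type of $K$.

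We have made no effort to optimize the constants, and we have not decided
whether links with all linking numbers $0$ are determined \emph{exactly}
by their sublink complements. A positive answer would replace $40000$ by
$1$ in the last statement whenever $K$ is knotted and has linking number
$0$ with $C$. Indeed, an equivalence between $K\cup C$ and its twisted
copy would give a self--homeomorphism of a hyperbolic exterior acting with
infinite order on the homology of a cusp. This would prove the cosmetic
crossing conjecture for every crossing circle $C$ with $K\cup C$
hyperbolic. As far as we know that case is open; see Lee \cite{Lee26} for
recent progress.

\end{document}
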